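\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\pr}{\operatorname{pr}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Attractors, tiling spaces and shape]{Codimension one attractors, tiling spaces and shape: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark and Hunton proved that a codimension one expanding attractor has the shape of a punctured torus, or of a space doubly covered by one, and that an orientable such attractor is homeomorphic to the space of a substitution or projection tiling. We give a short proof of both statements in all dimensions, starting from the standard properties of a hyperbolic basic set. It does not use Plykin's classification, branched manifolds, movability or $\lim^1$.
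\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the theorems of Clark and Hunton \cite{CH} linking two kinds of space, each locally the product of a disc and a Cantor set: {\em expanding attractors\/} of codimension one, and the spaces of {\em aperiodic tilings}.

Let $h$ be a $C^1$ diffeomorphism of a manifold $M$ of dimension $d+1\geqslant2$. An {\em attractor\/} is a compact set $A=\bigcap_{n\geqslant0}h^n(N)$ of non-wandering points, where $N$ is a compact set that $h$ maps into its interior. It is a {\em codimension one expanding attractor\/} if it is connected, has topological dimension $d$, and has a hyperbolic splitting $\mathbf E^s\oplus\mathbf E^u$ with $\mathbf E^u$ of rank $d$. The letter $A$ always denotes such an attractor, and $B$ its basin. We never need $M$ to be compact.

\subsection{The main results}

The first result, Theorem 1.1 of \cite{CH}, determines $A$ up to shape equivalence.

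\begin{theorem}\label{thm1}
If $A$ is orientable, it has the shape of the torus $\TT^{d+1}$ with finitely many points deleted. Otherwise it has the shape of a polyhedron which is doubly covered by such a punctured torus.
\end{theorem}

The second, Theorem 1.2 of \cite{CH}, describes the orientable attractors up to homeomorphism.

\begin{theorem}\label{thm2}
If $A$ is orientable, it is homeomorphic to the tiling space of an aperiodic tiling of $\R^d$. The tiling can be taken to come from a primitive substitution when $d=1$, and from a projection scheme of internal dimension one when $d\geqslant2$.
\end{theorem}

For $d=1$ the proofs in \cite{CH} combine Williams' inverse limit presentation, the movability of continua in surfaces, the functor $\lim^1$ on towers of free groups, and the Anderson--Putnam complex. For $d\geqslant2$ they rest on Plykin's classification of the basin \cite{P1,P2}, which carries most of the weight, and on the analysis of projection patterns in \cite{FHK}.

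We use none of these results. Instead we look at the {\em gaps\/} that $A$ leaves in its stable lines. When $d\geqslant2$ and these lines are oriented, closing the gaps gives a manifold with a flow that permutes the unstable leaves. The times at which a leaf returns to itself form the fundamental group, which is therefore abelian, and a geometric series identifies the manifold with a torus. So $A$ is a torus cut along finitely many parallel hyperplanes, and both theorems can be read off from this. When $d=1$, the shape comes from a compact core of the basin and the substitution from a first return map.

The ideas have clear precedents. Boundary leaves and their pairing go back to Grines and Plykin; see \cite{P2,GZ}. Barge and Martensen \cite{BM} close the gaps of attractors in surfaces. Using a holonomy invariant measure to obtain a global product is the idea of Hiraide's proof \cite{H} of the Franks--Newhouse theorem, which Gogolev \cite{Gog} and Bohnet \cite{Boh} have adapted to other quotient spaces, and the geometric series is that of Franks \cite{F}. Lemma \ref{core} is essentially in \cite{Gob,MR}. S\'anchez-Gabites \cite{SG} showed, by means of homotopy pro-groups, that any attractor in a surface has the shape of its basin. The case $d=1$ of Theorem \ref{thm2} appears in \cite{BD}, and our coding is in the spirit of the return words of \cite{DHS}. Our contribution is to carry out the whole argument on $A$ and its quotient. In this way the part of Plykin's theorem that is needed gets a brief proof, although we do not recover his description of the dynamics on all of $B$.

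Section 2 contains the little shape theory we need. Section 3 recalls the background on tilings and attractors and proves a lemma on gaps. Section 4 treats $d=1$, and Section 5 treats $d\geqslant2$.

\section{Shape theory}

Homotopy equivalent spaces have the same shape. Beyond this we use one fact \cite[I, \S5]{MS}.

\begin{prop}\label{tower}
The limit of an inverse sequence of compact manifolds with boundary, whose bonding maps are homotopy equivalences, has the shape of each term.
\end{prop}

Replacing $h$ by a positive power changes neither $A$ nor $B$, and we shall do so freely.

\begin{lemma}\label{core}
Suppose a compact submanifold $N\subset B$ is a neighbourhood of $A$, and its inclusion in $B$ is a homotopy equivalence. Then $A$ has the shape of $B$.
\end{lemma}

\begin{proof}
Pass to a power with $h(N)\subset N$, so that $A=\bigcap h^n(N)$. As $h$ is a homeomorphism of $B$, every inclusion $h^n(N)\subset B$ is a homotopy equivalence. Hence so is every inclusion $h^{n+1}(N)\subset h^n(N)$, and Proposition \ref{tower} applies.
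\end{proof}

\begin{remark}
If one quotes Plykin's theorem, as \cite{CH} does, this lemma already gives Theorem \ref{thm1} for $d\geqslant2$. That theorem identifies $B$ with a punctured torus, or its quotient by an involution $y\mapsto c-y$, and one obtains $N$ by removing small round balls about the punctures. We make no use of this below.
\end{remark}

\section{Tiling spaces and attractors}

\subsection{Spaces of tilings}\label{tilings}

Our tilings have finitely many polyhedral prototiles, possibly labelled, meeting face to face. Two tilings, or two point sets, are close if after a small translation they agree on a large ball about the origin. The {\em tiling space\/} of a tiling is the closure of its set of translates. A tiling is {\em aperiodic\/} if no non-zero translation fixes it.

A {\em substitution\/} $\theta$ assigns a non-empty word to each letter of a finite alphabet $\A$. It is {\em primitive\/} if, for some $n$, every word $\theta^n(a)$ contains every letter. Its subshift $\Sigma_\theta\subset\A^\Z$ consists of the sequences each of whose finite subwords occurs in some $\theta^n(a)$. Such a sequence labels a tiling of $\R$ by unit intervals, and for primitive $\theta$ the tiling space is the suspension of $\Sigma_\theta$.

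A {\em projection scheme\/} of internal dimension one has three ingredients:
\begin{itemize}
\item a vector space $V=E\oplus\R s$, in which we write $z=\pr(z)+\tau(z)s$;
\item a lattice $\Gamma\subset V$ on which $\pr$ and $\tau$ are injective, with $\tau(\Gamma)$ dense in $\R$;
\item a non-empty compact window $W\subset\R$ which is the closure of its interior.
\end{itemize}
If $\tau(v+\Gamma)$ misses $\partial W$, then $\pr\{z\in v+\Gamma:\tau(z)\in W\}$ is a {\em projection pattern\/} in $E$. It is a Delone set of finite local complexity \cite[Ch.~7]{BG}. Its Delaunay tiling, the associated {\em projection tiling}, is locally determined by the pattern and has the pattern as its vertex set. So the tiling space is homeomorphic to the closure of the set of translates of the pattern.

\subsection{Expanding attractors of codimension 1}

Being connected, $A$ is a mixing basic set, by the spectral decomposition theorem. We call its unstable manifolds {\em leaves}, and we call a stable arc {\em short\/} if it lies in a local stable manifold of some fixed small size. The following standard facts are all the hyperbolic theory we need. For the first two see \cite{HP,Bow,W}, and for the third \cite[Theorem 1]{RS}.

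\begin{enumerate}
\item[(A1)] The stable manifolds are lines which foliate $B$, each meeting $A$ in a dense subset of $A$. The leaves are copies of $\R^d$, each contained and dense in $A$. For a suitable Riemannian metric and some $\kappa<1$, the map $h^{-1}$ contracts the complete intrinsic metric $\rho$ of the leaves by the factor $\kappa$, and $h$ contracts short stable arcs by the factor $\kappa$.

\item[(A2)] In local product coordinates, each point of $A$ has arbitrarily small neighbourhoods $D\times C$ in $A$, called {\em boxes}. Here $D$ is a closed disc in a leaf, and $C$ is a Cantor set cut out of $A$ by a short stable arc with ends off $A$. Each {\em plaque\/} $D\times\{c\}$ lies in a leaf. Each $\{u\}\times C$ is the intersection of $A$ with a short stable arc, and the plaques cross all these arcs in the same order.

\item[(A3)] There are a number $\lambda>1$ and a locally finite, non-atomic measure $\mu$ on each stable line, whose support is the intersection of the line with $A$. These measures are invariant under sliding along the plaques of a box, and $\mu(hJ)=\mu(J)/\lambda$ for every stable arc $J$.
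\end{enumerate}

We call $A$ {\em orientable\/} if both $\mathbf E^s$ and $\mathbf E^u$ are orientable over $A$. The definition in \cite{CH} asks that an oriented stable line and an oriented leaf cross in a locally coherent way. In a box, this says that the plaques of the leaf are all oriented alike, as are the arcs of the line, so by density the two definitions agree. An orientation of $\mathbf E^s$ over $A$ orients the stable foliation of $B$, since every compact stable arc has a short iterate.

\subsection{Gaps and boundary leaves}

A {\em gap\/} is a component of the complement of $A$ in a stable line. It is either a bounded interval or a ray. Its endpoints are called {\em boundary points}, and each is the endpoint of just one gap. By (A2), boundary points exist and make up whole leaves, the {\em boundary leaves}.

Fix finitely many boxes whose interiors in $A$ cover $A$, and let $K$ be the union of the two extreme plaques of each. The gap at a boundary point outside $K$ then runs between two plaques of one of these boxes. In particular, it is short.

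\begin{lemma}\label{gaps}
There are finitely many boundary leaves. After passing to a power of $h$, each boundary leaf $L$ is invariant and contains exactly one fixed point $p$. The gap at $p$ is a ray. Every other point $x\in L$ has $h^n(x)\notin K$ for large $n$, so its gap is bounded.
\end{lemma}

\begin{proof}
A gap has positive length, so it cannot be the image of short gaps under arbitrarily high powers of $h$. Hence if $x$ is a boundary point, $h^{-n}(x)\in K$ for all large $n$. Only finitely many leaves meet $K$, so the leaf of $x$ is periodic and is one of them.

Pass to a power preserving each boundary leaf $L$. The contraction $h^{-1}$ has a unique fixed point $p$ in $L$. If the gap at $p$ were bounded, its other end would be a second fixed point on the stable line of $p$, which is impossible. For $x\neq p$ the points $h^n(x)$ tend to infinity in $L$, and so leave $K\cap L$, which is a finite union of plaques.
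\end{proof}

\section{Attractors of dimension one}

\subsection{The shape of an attractor in a surface}

\begin{proof}[Proof of Theorem \ref{thm1} for $d=1$]
The basin $B$ is a connected, non-compact surface. Let $N_0\subset B$ be a compact subsurface which is a neighbourhood of $A$. Any finite set of cycles in $B$ lies in some $h^{-n}(N_0)$, so
$$\dim H_1(B;\Z/2)\leqslant\dim H_1(N_0;\Z/2)<\infty.$$
By the classification of surfaces \cite{Ri}, $B$ is therefore the interior of a compact surface. Removing a thin collar gives a subsurface $N$ as in Lemma \ref{core}. Thus $A$ has the shape of $B$, which is that of a wedge of $r$ circles.

Suppose $r\leqslant1$. Pass to a connected finite cover of $B$ on which both the surface and the stable foliation are orientable. This cover is a plane or an annulus, and in it the leaves are coherently oriented lines filling a compact set. The Poincar\'e--Bendixson argument rules this out: a leaf in a minimal set is recurrent, whereas by the Jordan curve theorem its successive crossings of a short stable arc are monotone.

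So $r\geqslant2$, and $A$ has the shape of $\TT^2$ less $r-1$ points. This space is doubly covered by $\TT^2$ less $2r-2$ points, which proves both assertions.
\end{proof}

\subsection{Realisation as substitution tiling spaces}

\begin{proof}[Proof of Theorem \ref{thm2} for $d=1$]
Orient the leaves. We may assume that $h$ preserves their orientation and fixes a point $p\in A$. Let $C$ be cut out of $A$ by a short stable arc through $p$ with ends off $A$. Passing to a further power, we have $h(C)\subset C$. The leaves are dense lines, so the first return map $R\colon C\to C$ along them is a minimal homeomorphism without periodic points, and $A$ is homeomorphic to its suspension.

Write $I_x$ for the leaf arc from $x$ to $Rx$. Call two leaf arcs {\em parallel\/} if some homeomorphism between them moves each point along a short stable arc. By (A2), $I_x$ and $I_y$ are parallel when $x$ and $y$ are close enough. So we can partition $C$ into finitely many non-empty clopen sets $C_a$, $a\in\A$, such that the arcs $I_x$ with $x\in C_a$ are parallel to one another. Give these arcs the label $a$, and let $\omega\colon C\to\A^\Z$ record the itinerary of a point under $R$.

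The map $\omega$ is injective. Indeed, suppose $\omega(x)=\omega(y)$ with $x\neq y$. Then the short stable arc from $x$ to $y$ can be slid for ever in both directions, staying short and keeping its ends on the leaves of $x$ and $y$. This arc contains a bounded gap, which by (A2) is carried along with it. An end of that gap returns to $C$ whenever $x$ does, and so traces out a whole boundary leaf on which every gap is bounded. This contradicts Lemma \ref{gaps}. Hence $\omega$ conjugates $R$ to a minimal subshift without periodic points.

Choose $\delta>0$ so that any point of $A$ within stable distance $\delta$ of a set $C_b$ belongs to $C_b$. Take $n$ so large that $h^n$ shrinks short stable arcs to length below $\delta$, and that the interior of each $h^n(I_x)$ meets every $C_b$. The second condition can be met by minimality. For $x\in C_a$ the arc $h^n(I_x)$ is a succession of return arcs. By the choice of $\delta$, the word $\theta(a)$ formed by their labels depends only on $a$. It contains every letter, so $\theta$ is primitive. The word $\theta^j(a)$ labels $h^{nj}(I_x)$, so $\Sigma_\theta\subset\omega(C)$, and equality holds by minimality. Thus $A$ is homeomorphic to the suspension of $\Sigma_\theta$, whose tilings are aperiodic.
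\end{proof}

\section{Attractors of higher dimension}

From now on $d\geqslant2$. In the first two subsections we assume that the stable foliation is oriented, and call its positive direction {\em up}. We pass to a power of $h$ which preserves this orientation and is as in Lemma \ref{gaps}.

\subsection{Closing the gaps}

Call a boundary point {\em lower\/} if its gap lies above it, and {\em upper\/} otherwise. The type is constant along each boundary leaf. If a lower point $x$ has a bounded gap, write $\sigma(x)$ for the other end.

\begin{lemma}\label{pair}
The boundary leaves fall into pairs $L,L'$, one lower and one upper, such that $\sigma$ extends to a homeomorphism $L\to L'$ matching their fixed points.
\end{lemma}

\begin{proof}
Let $L$ be a lower leaf with fixed point $p$. The map $\sigma$ commutes with $h$, and on a gap within a box it has the form $(u,c)\mapsto(u,c')$. By Lemma \ref{gaps} it is therefore defined on $L\setminus\{p\}$, and continuous there for the leaf topologies. Since $d\geqslant2$, the set $L\setminus\{p\}$ is connected. So its image lies in a single upper leaf $L'$, and misses the fixed point $p'$, whose gap is a ray. The same argument with the orientation reversed gives the inverse map. Finally, if $Z$ is a compact fundamental domain for $h$ on $L\setminus\{p\}$, the sets $h^{-n}Z$ and $\sigma h^{-n}Z=h^{-n}\sigma Z$ shrink to $p$ and $p'$. So we may put $\sigma(p)=p'$.
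\end{proof}

Let $\pi\colon A\to Y$ be the quotient map that identifies every lower point $x$ with $\sigma(x)$. It is injective on each leaf, and we call the images the leaves of $Y$.

\begin{lemma}\label{flow}
The space $Y$ is a closed manifold foliated by its leaves. It carries a flow $\varphi_t$, transverse to the leaves, which maps leaves homeomorphically onto leaves. The homeomorphism induced by $h$ satisfies $h\varphi_t=\varphi_{t/\lambda}h$.
\end{lemma}

\begin{proof}
The pairs $(x,\sigma x)$ with $x\in K$ form a compact set. So do the pairs $((u,c),(u,c'))$ in any one box with $c$ and $c'$ equal or adjacent. The equivalence relation is a finite union of such sets and their transposes, so it is closed and $Y$ is Hausdorff.

In a box $D\times C$, the distribution function of $\mu$ maps $C$ onto an interval, identifying precisely the two ends of each gap. So, after discarding the sides of the box and its extreme plaques, we get a chart of $Y$ of the form $\operatorname{int}D\times(0,m)$. Such charts cover the images of the non-boundary points. At a pair $x,\sigma x$, take small disjoint boxes with top plaque $D\ni x$ and bottom plaque $\sigma(D)$ respectively. Stacking the second on the first by means of $\sigma$ gives, in the same way, a chart $\operatorname{int}D\times(-m,m')$.

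In every chart the horizontal sets come from plaques, and the vertical lines come from stable arcs, parametrised by $\mu$ and joined by $\sigma$. Hence the coordinate changes are locally of the form $(u,t)\mapsto(g(u),t+\mathrm{const})$. Moving upwards at unit speed thus defines a flow on the compact space $Y$ which preserves the foliation. The last assertion is the scaling property in (A3).
\end{proof}

\subsection{The quotient is a torus}

\begin{theorem}\label{torus}
There are a space $V=E\oplus\R s$ of dimension $d+1$, a lattice $\Gamma\subset V$ and a homeomorphism $Y\cong V/\Gamma$ under which the leaves are the images of the cosets of $E$, and $\varphi_t$ is translation by $ts$. The line $\R s$ is dense in $V/\Gamma$, both $\pr$ and $\tau$ are injective on $\Gamma$, and $\tau(\Gamma)$ is dense in $\R$.
\end{theorem}

\begin{proof}
{\em Step 1: the universal cover.} Take a leaf $L$ of $A$ containing a fixed point $p$, and identify it with its image in $Y$. Put
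$$X=L\times\R,\qquad \Phi(x,t)=\varphi_t(x),\qquad \Gamma=\{\gamma\in\R:\varphi_\gamma(L)=L\}.$$
The map $\Phi\colon X\to Y$ is a local homeomorphism. Its image is an open union of leaves, and every leaf is dense, so $\Phi$ is onto. Its fibres are the orbits of the free action $\gamma\cdot(x,t)=(\varphi_{-\gamma}x,\,t+\gamma)$. Hence $\Phi$ is the universal cover of $Y$, with deck group $\Gamma$. As $Y$ is compact, $\Gamma$ is non-zero and finitely generated. Being a subgroup of $\R$, it is free abelian, and so is a lattice in $V=\Gamma\otimes\R$.

Let $\tau\colon V\to\R$ be the linear extension of the inclusion $\Gamma\subset\R$, and put $E=\ker\tau$. The map $h$ lifts to $H(x,t)=(hx,t/\lambda)$, and $\Gamma/\lambda=\Gamma$. In particular $\tau(\Gamma)$ is dense in $\R$. Division by $\lambda$ on $\Gamma$ extends to an automorphism $T$ of $V$, with $\tau T=\tau/\lambda$ and $H(\gamma\cdot z)=T\gamma\cdot H(z)$.

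A partition of unity gives a continuous $F\colon X\to V$ with $F(\gamma\cdot z)=F(z)+\gamma$. Adding a suitable $\Gamma$-invariant map, we arrange that $\tau F(x,t)=t$. Since $Y$ is compact, $F$ is proper. For the same reason, $F(x,t)-F(x,0)$ is bounded for bounded $t$, uniformly in $x$, and the $\Gamma$-invariant map
$$G=FH-TF\colon X\to E$$
is bounded. Write $f(x)=F(x,0)$.

\smallskip
{\em Step 2: $f\colon L\to E$ is a quasi-isometry.} This is the usual \v Svarc--Milnor argument. Cover $Y$ by finitely many charts, each relatively compact in a larger one. Their plaques have bounded $\rho$-diameter, and there is an $\eta>0$ such that every $\eta$-ball in $L$ lies in a plaque. We make three observations.

(a) The oscillation of $F$ on lifts of these charts is bounded. So $|f(x)-f(y)|$ is bounded when $\rho(x,y)<\eta$.

(b) Suppose $|f(x)-f(y)|\leqslant r$. As $F$ is proper, a deck transformation moves both $(x,0)$ and $(y,0)$ into a compact set $D\times[-c,c]$ depending only on $r$, where $D$ is a disc. They land in the same horizontal disc $D\times\{t\}$, and such discs are covered by boundedly many lifted plaques. So $\rho(x,y)$ is bounded in terms of $r$.

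(c) The image of $F$ contains a coset of $\Gamma$, so each $v\in E$ is within bounded distance of some $F(x,t)$. Applying $\tau$ shows that $t$ is bounded, so $v$ is within bounded distance of $f(x)$.

Subdividing paths in $L$ and using (a), and subdividing segments in $E$ and using (b) and (c), we find a constant $b$ with
\begin{equation}\label{qi}
b^{-1}\rho(x,y)-b\leqslant|f(x)-f(y)|\leqslant b\,\rho(x,y)+b.
\end{equation}

{\em Step 3: $T$ expands $E$.} Given $v\in E$, choose $x$ as in (c). For fixed $n$ the map $fh^{-n}-T^{-n}f$ is bounded, because $G$ is. So by \eqref{qi},
$$|T^{-n}v|\leqslant|f(h^{-n}x)|+O(1)\leqslant b\kappa^n\rho(x,p)+O(1)\leqslant b^2\kappa^n|v|+O(1),$$
where the error terms depend on $n$ but not on $v$. Rescaling $v$ gives $\|T^{-n}|_E\|\leqslant b^2\kappa^n$.

\smallskip
{\em Step 4: straightening $F$.} By Step 3, the series $\sum_{n\geqslant0}T^{-n-1}GH^n$ converges uniformly to a bounded, $\Gamma$-invariant map $X\to E$. Add it to $F$. The properties above persist, and now $FH=TF$, so that $fh=Tf$.

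If $f(x)=f(y)$, then $\rho(h^nx,h^ny)$ is bounded by \eqref{qi}, which forces $x=y$. The set $f(L)$ is closed, is within bounded distance of every point of $E$, and is invariant under the contraction $T^{-1}$. So it is all of $E$. Being a proper continuous bijection, $f$ is a homeomorphism, and $\dim E=d$.

As $T$ expands $E$ and acts on $V/E$ as $1/\lambda$, there is a vector $s$ with $Ts=s/\lambda$ and $\tau(s)=1$. The vector $w=F(x,t)-f(x)-ts$ lies in $E$, and
$$T^nw=F(h^nx,t/\lambda^n)-F(h^nx,0)-ts/\lambda^n$$
is bounded for $n\geqslant0$, so $w=0$. Thus $F(x,t)=f(x)+ts$. This is an equivariant homeomorphism, and it induces the required identification $Y\cong V/\Gamma$.

The closure of $\R s$ in $V/\Gamma$ is a $T$-invariant subtorus. On the quotient torus $T$ is an expanding automorphism of determinant $\pm1$, so that torus is a point. Hence $\R s$ is dense. In particular it meets $\Gamma$ only in $0$, which says that $\pr$ is injective on $\Gamma$.
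\end{proof}

Write $\TT=V/\Gamma$, and let $Q=\{y_1,\dots,y_k\}\subset\TT$, where $k\geqslant1$, be the image of the fixed points of the boundary leaves. The map $\pi\colon A\to\TT$ is one-to-one except over the $k$ distinct {\em cut leaves\/} $y_i+E$, where each fibre consists of a lower and an upper point. From the charts of Lemma \ref{flow} we have:
\begin{itemize}
\item[$(*)$] Any point of $A$ near a lower point $x$ either projects strictly below the plaque through $\pi(x)$, or is a lower point over that plaque. The symmetric statement holds for upper points.
\end{itemize}
An orientation of $E$ orients all the leaves. So for $d\geqslant2$ the attractor is orientable exactly when its stable foliation is.

\subsection{The shape of the attractor}

\begin{proof}[Proof of Theorem \ref{thm1} for $d\geqslant2$]
Suppose first that $A$ is orientable. For $r=1,2,\dots$, let $\Delta_r\subset\TT$ be the union of the closed Euclidean discs of radius $r$ about the points $y_i$ in their leaves. Slit $\TT$ along $\Delta_r$, replacing each interior point of a disc by one point for each side. The result is a compact manifold with boundary $Y_r$, with interior $\TT\setminus\Delta_r$. By $(*)$ the natural surjections $A\to Y_r$ are continuous, and together they separate points. Hence $A=\varprojlim Y_r$.

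Enclose the discs in disjoint thin convex neighbourhoods. Pushing radially away from the points $y_i$ retracts both $\TT\setminus\Delta_r$ and $\TT\setminus Q$ by deformation onto the complement of these neighbourhoods. So the inclusions
$$Y_r\supset\TT\setminus\Delta_r\subset\TT\setminus Q$$
are homotopy equivalences. The bonding map $Y_{r+1}\to Y_r$ restricts to the inclusion of $\TT\setminus\Delta_{r+1}$ in $\TT\setminus\Delta_r$, so it too is a homotopy equivalence. By Proposition \ref{tower}, $A$ has the shape of $\TT\setminus Q$.

Now suppose that $A$ is unorientable. Lift $h$ to the double cover of $B$ that orients the stable foliation, and let $\iota$ be the deck involution. The preimage $\widehat A$ of $A$ is connected, and is again a codimension one expanding attractor. Apply the preceding constructions to $\widehat A$, using the lift of $\mu$.

The involution $\iota$ preserves gaps and $\mu$, and reverses the stable orientation. So it descends to $\TT$, where it preserves $Q$ and satisfies $\iota(y+ts)=\iota(y)-ts$. Since $\R s$ is dense, $\iota(y)=c-y$ for some $c$. In particular $\iota$ preserves $\Delta_r$ and acts on $Y_r$.

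This action is free. Indeed $\iota$ is free on $\widehat A$, so a fixed point $y\in\TT$ lies on a cut leaf $y_i+E$. On that leaf $\iota$ is the reflection in $y$ and fixes $y_i$, so $y=y_i$; and the two points of $Y_r$ over $y_i$ are exchanged.

Thus $A=\varprojlim Y_r/\iota$, where $Y_r/\iota$ is a compact manifold with interior $(\TT\setminus\Delta_r)/\iota$. The radial deformations can be taken to commute with $\iota$. So the same argument shows that $A$ has the shape of the polyhedron $(\TT\setminus Q)/\iota$, which is doubly covered by $\TT\setminus Q$.
\end{proof}

\subsection{Realisation as projection tiling spaces}

\begin{proof}[Proof of Theorem \ref{thm2} for $d\geqslant2$]
The cut leaves correspond under $\tau$ to $k$ cosets of $\tau(\Gamma)$ in $\R$. Choose two points from each coset, and let $W$ be the union of $k$ disjoint closed intervals having these $2k$ points as ends. With $V$ and $\Gamma$, this is a projection scheme.

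For $x\in A$, let $W_x$ be $W$ without its left endpoints if $x$ is a lower point, $W$ without its right endpoints if $x$ is an upper point, and $W$ itself otherwise. Choose $v\in V$ over $\pi(x)$ and put
$$\Lambda(x)=\pr\{z\in v+\Gamma:\tau(z)\in W_x\}.$$
If $x$ is not a boundary point, $\tau(v+\Gamma)$ misses $\partial W$ and $\Lambda(x)$ is a projection pattern.

The map $\Lambda$ is continuous. Only finitely many $\gamma\in\Gamma$ affect a given ball in $E$, and by $(*)$ none of their conditions $\tau(v+\gamma)\in W_x$ changes when $x$ and $v$ move slightly. Meanwhile the points $\pr(v+\gamma)$ all move by the same small vector.

The map $\Lambda$ is also injective. Suppose $\Lambda(x)=\Lambda(x')$. Using a common point of these sets, choose the lifts $v,v'$ with $\pr(v)=\pr(v')$. As $\pr$ is injective on $\Gamma$,
$$\tau(\Gamma)\cap\bigl(W_x-\tau(v)\bigr)=\tau(\Gamma)\cap\bigl(W_{x'}-\tau(v')\bigr).$$
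Taking closures gives $W-\tau(v)=W-\tau(v')$, so $v=v'$. If $x\neq x'$, they are then the two points over a point of a cut leaf. In that case $\tau(v+\Gamma)$ contains an endpoint of $W$, and this belongs to exactly one of $W_x$ and $W_{x'}$, contradicting the displayed equality.

Moving $x$ along its leaf by $u\in E$ translates $\Lambda(x)$ by $u$. As $A$ is compact and its leaves are dense, $\Lambda$ is therefore a homeomorphism from $A$ onto the closure of the set of translates of any one pattern $\Lambda(x)$. That pattern is aperiodic, since $\Lambda$ is injective and $\Gamma\cap E=0$. Taking $x$ off the boundary leaves and passing to the Delaunay tiling, as in Section \ref{tilings}, completes the proof.
\end{proof}

\begin{thebibliography}{DHS}

\bibitem[BG]{BG} M. Baake and U. Grimm, {\em Aperiodic Order}, Vol. 1, Cambridge University Press, 2013.

\bibitem[BD]{BD} M. Barge and B. Diamond, A complete invariant for the topology of one-dimensional substitution tiling spaces, {\em Ergodic Theory Dynam. Systems} 21 (2001), 1333--1358.

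\bibitem[BM]{BM} M. Barge and B. F. Martensen, Classification of expansive attractors on surfaces, arXiv:1002.1485.

\bibitem[Boh]{Boh} D. Bohnet, Codimension one partially hyperbolic diffeomorphisms with a uniformly compact center foliation, arXiv:1303.4099.

\bibitem[Bow]{Bow} R. Bowen, {\em Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[CH]{CH} A. Clark and J. Hunton, Tiling spaces, codimension one attractors and shape, {\em New York J. Math.} 18 (2012), 765--796; arXiv:1105.0835.

\bibitem[DHS]{DHS} F. Durand, B. Host and C. Skau, Substitutional dynamical systems, Bratteli diagrams and dimension groups, {\em Ergodic Theory Dynam. Systems} 19 (1999), 953--993.

\bibitem[FHK]{FHK} A. Forrest, J. Hunton and J. Kellendonk, Topological invariants for projection method patterns, {\em Mem. Amer. Math. Soc.} 159 (2002), no. 758.

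\bibitem[F]{F} J. Franks, Anosov diffeomorphisms, in {\em Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[Gob]{Gob} M. Gobbino, Topological properties of attractors for dynamical systems, {\em Topology} 40 (2001), 279--298.

\bibitem[Gog]{Gog} A. Gogolev, Partially hyperbolic diffeomorphisms with compact center foliations, arXiv:1104.5464.

\bibitem[GZ]{GZ} V. Grines and E. Zhuzhoma, On structurally stable diffeomorphisms with codimension one expanding attractors, {\em Trans. Amer. Math. Soc.} 357 (2005), 617--667.

\bibitem[H]{H} K. Hiraide, A simple proof of the Franks--Newhouse theorem on codimension-one Anosov diffeomorphisms, {\em Ergodic Theory Dynam. Systems} 21 (2001), 801--806.

\bibitem[HP]{HP} M. W. Hirsch and C. C. Pugh, Stable manifolds and hyperbolic sets, in {\em Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 133--163.

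\bibitem[MS]{MS} S. Marde\v si\'c and J. Segal, {\em Shape Theory}, North-Holland, 1982.

\bibitem[MR]{MR} M. A. Mor\'on and F. R. Ruiz del Portal, A note about the shape of attractors of discrete semidynamical systems, {\em Proc. Amer. Math. Soc.} 134 (2006), 2165--2167.

\bibitem[P1]{P1} R. V. Plykin, On hyperbolic attractors of diffeomorphisms, {\em Russian Math. Surveys} 35:3 (1980), 109--121.

\bibitem[P2]{P2} R. V. Plykin, On the geometry of hyperbolic attractors of smooth cascades, {\em Russian Math. Surveys} 39:6 (1984), 85--131.

\bibitem[Ri]{Ri} I. Richards, On the classification of noncompact surfaces, {\em Trans. Amer. Math. Soc.} 106 (1963), 259--269.

\bibitem[RS]{RS} D. Ruelle and D. Sullivan, Currents, flows and diffeomorphisms, {\em Topology} 14 (1975), 319--327.

\bibitem[SG]{SG} J. J. S\'anchez-Gabites, On the shape of attractors of discrete dynamical systems, arXiv:1511.06549.

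\bibitem[W]{W} R. F. Williams, Expanding attractors, {\em Publ. Math. IH\'ES} 43 (1974), 169--203.

\end{thebibliography}

\end{document}
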